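# The growth constant for lattices in simple Lie groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Lubotzky showed that the number of lattices of covolume at most $x$ in a higher-rank simple Lie group lies between $x^{a\log x}$ and, assuming standard conjectures, $x^{b\log x}$. They asked for the true constant. We determine it asymptotically in the absolute rank $r$: both $a$ and $b$ can be taken to be $(3-2\sqrt2)/(2\log r+O(1))$. This is unconditional in types B, C and D. For orthogonal groups we identify the $O(1)$ term in terms of root discriminants of totally real fields.

## 1. Introduction

Let $H$ be a connected simple Lie group with trivial centre and real rank at least 2. Let $r$ be the rank of its absolute type $\mathrm A_r,\mathrm B_r,\dots$. Let $L_H(x)$ be the number of conjugacy classes of lattices in $H$ of covolume at most $x$. Using natural logarithms, put
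$$a(H)=\liminf_{x\to\infty}\frac{\log L_H(x)}{(\log x)^2},\qquad b(H)=\limsup_{x\to\infty}\frac{\log L_H(x)}{(\log x)^2}.$$

### Previous results

Belolipetsky and Lubotzky [BL] proved that $a(H)>0$. They also proved $b(H)<\infty$, assuming the congruence subgroup property (CSP) and the Margulis–Platonov conjecture (MP). Their lower bound for $a(H)$ has order $r^{-4}(\log r)^{-2}$. Their Problem 1 asks whether $a(H)=b(H)$, and for the value. To my knowledge these bounds have not been improved.

Sharp constants are known for the slower growth $x^{c\log x/\log\log x}$. This growth occurs for congruence subgroups of one lattice [GLP, LN] and, for most $H$, for non-uniform lattices [BL2]. The positive characteristic analogue of [BL] is in [SG], again with unmatched constants. CSP and MP are known in types B, C and $\mathrm D_{\ge5}$ [PlR, Ch. 9]. A proof of MP in general has been announced [O], while CSP remains open in type A.

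### New results

Throughout, $\kappa=3-2\sqrt2$.

**Theorem 1.** *There are absolute constants $r_0$ and $C$ such that, for $r\ge r_0$,*
$$\frac{\kappa}{2\log r+C}\le a(H)\le b(H)\le\frac{\kappa}{2\log r-C}.$$
*The lower bound is unconditional, and holds even for torsion-free cocompact lattices. The upper bound is unconditional in types B, C and D. In type A it assumes CSP and MP, as in [BL].*

In particular $b(H)/a(H)=1+O(1/\log r)$.

Write $\operatorname{rd}k$ for the root discriminant of a number field $k$. Let $\alpha$ be Martinet's constant: the infimum of those $\rho$ for which infinitely many totally real fields have $\operatorname{rd}k\le\rho$. Let $\alpha^*$ be the infimum of those $\rho$ for which there are such fields with degrees $d_1<d_2<\cdots$ satisfying $d_{i+1}/d_i\to1$. Then $1<\alpha\le\alpha^*<\infty$; finiteness is shown in §8.

**Theorem 2.** *Let $H=\mathrm{PSO}^\circ(n_1,n_2)$ with $n_1,n_2\ge2$. Put $n=n_1+n_2$ and $c_0=2\pi e^{3/2}$. Unconditionally, as $n\to\infty$,*
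$$b(H)=\frac{\kappa}{2\log(\alpha n/c_0)}+O(n^{-1/3}),\qquad a(H)=\frac{\kappa}{2\log(\alpha^*n/c_0)+o(1)}.$$

These theorems give nothing new in small rank, and I do not prove that $a(H)=b(H)$ for a fixed $H$. By Theorem 2, equality for infinitely many orthogonal groups would force $\alpha=\alpha^*$. Exact values of $b(H)$ would determine $\alpha$, which is unknown.

The main work is the upper bound. Section 2 reduces the counting of subgroups of a pro-$p$ group to its abelian sections. Sections 3 and 4 give sharp bounds for the rank and size of those sections. Sections 5 and 6 pass to lattices. Several cited results depend on the classification of finite simple groups.

**Conventions.** Subgroups of profinite groups are closed, and generation is topological. We write $\operatorname{gen}X$ for the minimal number of generators, $X'$ for the commutator subgroup and $\Phi(X)$ for the Frattini subgroup. The subgroup generated by $m$-th powers is $X^m$. Put $\lg=\log_p$ and $t_+=\max(t,0)$. Implied constants are absolute unless a subscript says otherwise. The rank $r$ is always large, so all types are classical.

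## 2. Counting subgroups of pro-$p$ groups

For a finitely generated $\mathbb Z_p$-module $X$, let $\rho_i=\dim p^{i-1}X/p^iX$. For an integer $z\ge0$ define
$$e_z(X)=\sum_i(\rho_i-z)_+=\sup_{j\ge0}\bigl(\lg|X/p^jX|-jz\bigr)=\min_{\operatorname{gen}Z\le z}\lg[X:Z].$$
The minimum is attained when $Z$ is the sum of the $z$ largest cyclic factors. Clearly
$$e_{z+z'}(X)\le(e_z(X)-z')_+.\tag{1}$$

**Theorem 3.** *Let $I$ be a pro-$p$ group, let $w\ge0$, and put $\iota(M)=w+\lg[I:M]$. Suppose that every open subgroup $M$ satisfies*
$$\operatorname{gen}M\le D,\qquad e_z(M/M')\le\iota(M).$$
*Then the number of open subgroups $L$ with $\iota(L)\le\nu$ is at most $p^{\kappa D\nu+O(z\nu+\nu^{9/5})}$.*

The proof adapts ideas from Sims's enumeration of $p$-groups, the Kleitman–Winston container method, and Mann's counting of subgroups by random generation.

*Proof.* We may assume $\nu\ge1$, since otherwise only $L=I$ can occur. Call a number of choices *negligible* if it is $p^{O(z\nu+\nu^{9/5})}$.

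The hypothesis gives $\operatorname{gen}M\le z+\iota(M)$. So if $\iota(M)=O(\nu)$, then $M$ has negligibly many subgroups of index $p^{O(\nu^{4/5})}$. It also has negligibly many overgroups of such index, since each is generated by $M$ and $O(\nu^{4/5})$ cosets of $M$. Fix $L$ with $\iota(L)\le\nu$.

**Step 1.** *There are subgroups $L_0\le L$ and $A$ such that*
$$\lg[L:L_0]\le\nu^{4/5},\quad L_0'\le A\le L_0,\quad\iota(A)=O(\nu),\quad\operatorname{gen}A=O(z+\nu^{4/5}).$$

Put $\tau(M)=\iota(M)+e_z(M/M')$. This is the least value of $\iota(M'Z)$ over $z$-generated subgroups $Z\le M$, and $0\le\tau\le2\iota$. Let $K=2\lceil\nu^{1/5}\rceil+2$. On open subgroups of $L$, the function $\tau(M)-K\lg[L:M]$ attains a maximum at some $L_0$, and $\lg[L:L_0]\le\nu^{4/5}$.

Let $V=L_0/\Phi(L_0)$ and $W=L_0'/(L_0')^p[L_0',L_0]$. The group $W$ lies in an abelian quotient of $\Phi(L_0)$, so
$$\dim W\le\operatorname{gen}\Phi(L_0)=O(\nu+z).$$
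The commutator identifies $W^*$ with a space of alternating forms on $V$.

Choose $x_1,\dots,x_u,y_1,\dots,y_u\in V$ at random, and let $\varphi$ be a form of rank at least $K$. The functionals $\varphi(x_i,\cdot)$ span a space of dimension at most $K/2$ with probability at most $p^{K^2/2-uK/2}$. Hence all $\varphi(x_i,y_j)$ vanish with probability at most $2p^{K^2/2-uK/2}$. A union bound over $W^*$ gives a subspace $V_0$ of dimension $O(z+\nu^{4/5})$ such that every form in
$$F=\{\varphi\in W^*:\varphi|_{V_0\times V_0}=0\}$$
has rank less than $K$.

We bound $\dim F$ using Flanders's argument. Extend scalars to $\mathbb F_{p^2}$, so that all ranks are less than $2K$. Write a form $\varphi_0$ of maximal rank as $\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ with $J$ invertible. Suppose $\varphi=\left(\begin{smallmatrix}0&B\\-B^T&C\end{smallmatrix}\right)$ belongs to the extended space. Maximality of the rank gives $tC+t^2B^TJ^{-1}B=0$ for all $t\in\mathbb F_{p^2}$, so $C=0$. Intersecting with the $\mathbb F_p$-structures, we obtain $V_1\le V$ of codimension at most $4K$, and $F_1\le F$ of codimension at most $4K^2$, with $F_1$ vanishing on $V_1\times V_1$.

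Let $L_1$ be the preimage of $V_1$, and let $Z\le L_1$ realize $\tau(L_1)$. The image of $L_1'$ in $W$ has codimension at least $\dim F_1$. The group $(L_0'\cap L_1'Z)/L_1'$ is $z$-generated. Therefore
$$\tau(L_1)-\tau(L_0)\ge\lg[L_0'Z:L_1'Z]\ge\dim F_1-z.$$
By the choice of $L_0$, the left side is at most $4K^2$. Thus $\dim F\le z+8K^2$.

After adding at most $2\dim F$ vectors to $V_0$, its commutators span $W$. Let $A$ be generated by lifts of a basis of this space, together with a $z$-generated subgroup realizing $\tau(L_0)$. Then $A'[L_0',L_0]=L_0'$.

As observed by Sims, this forces $A'=L_0'$. Indeed, let $\mathcal L$ be the lower central Lie ring of $L_0$, and let $\mathcal A$ be the subring generated by the image of $A$ in degree one. If $\mathcal A_j=\mathcal L_j$ for $2\le j\le i$, the Jacobi identity gives
$$\mathcal L_{i+1}=[[\mathcal A_{i-1},\mathcal A_1],\mathcal L_1]\subset[\mathcal L_i,\mathcal A_1]+[\mathcal A_{i-1},\mathcal L_2]\subset\mathcal A_{i+1}.$$
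Hence $L_0'\le A$ and $\iota(A)\le\tau(L_0)=O(\nu)$. This proves Step 1.

If $\operatorname{gen}A\le t$, then $t$ random elements of $I$ generate $A$ with probability at least $\frac14[I:A]^{-t}$. These events are disjoint for distinct $A$. So there are negligibly many choices for $A$.

**Step 2: an almost abelian container.** Let $Q=N_I(A)/A$, of order $p^m$ with $m=O(\nu)$. Its subgroup $E=L_0/A$ is abelian.

Start with $C=Q$. While some $g\in E$ has more than $p^K$ conjugates in $C$, replace $C$ by $C_C(g)$. This stops within $m/K$ steps, and $E\le C$ throughout.

Put $K'=K+\lceil\nu^{2/5}\rceil$ and $s=\lceil(m+1)\nu^{-2/5}\rceil$. Let $\bar M$ be the centralizer in $C$ of $s$ random elements of $C$. Let $f$ be the number of elements of $\bar M$ having more than $p^{K'}$ conjugates in $C$. Then
$$\mathbb E\Bigl(\frac{|E\cap\bar M|}{|E|}-f\Bigr)\ge p^{-Ks}-p^{m-K's}\ge\tfrac12p^{-Ks}.$$
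So for some outcome $f=0$ and $\lg[E:E\cap\bar M]=O(\nu^{4/5})$.

A finite $p$-group with all class sizes at most $p^{K'}$ has commutator subgroup of order at most $p^{K'(K'+1)/2}$ [VL]. Thus $\lg|\bar M'|=O(\nu^{4/5})$.

Let $M$ be the preimage of $\bar M$ in $I$. Since $\bar M$ is the centralizer of $O(\nu^{4/5})$ elements of $Q$, there are negligibly many choices for $M$. In the chain
$$L\ge L_0\cap M\le L_2:=(L_0\cap M)M'$$
both indices are $p^{O(\nu^{4/5})}$. So it suffices to count, for fixed $M$, the groups $L_2$ with $M'\le L_2\le M$ and $\iota(L_2)\le\nu':=\nu+O(\nu^{4/5})$.

**Step 3: the abelian count.** Let $X=M/M'$ have layer dimensions $\rho_i$. Let $B=M/L_2$ have layer dimensions $\sigma_i$ and order $p^t$. There are at most $2^t$ types of $B$. For each type, the number of $L_2$ is at most
$$\frac{|\operatorname{Hom}(X,B)|}{|\operatorname{Aut}B|}\le2^tp^{\sum\sigma_i(\rho_i-\sigma_i)}.$$
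Since $1-\kappa=2\sqrt\kappa$, we have
$$\kappa\rho(\rho+\sigma)-\sigma(\rho-\sigma)=(\sqrt\kappa\,\rho-\sigma)^2\ge0.$$
Apply this with $\sigma=\sigma_i$ and $\rho=(\rho_i-z)_+\le\min(D,\nu')$. It gives
$$\sum_i\sigma_i(\rho_i-\sigma_i)\le zt+\kappa\min(D,\nu')\,(e_z(X)+t).$$
Here $e_z(X)+t\le\iota(M)+t\le\nu'$. So the right side is at most $\kappa D\nu+O(z\nu+\nu^{9/5})$. ∎

## 3. Generators of $p$-adic analytic groups

**Proposition 4.** *If $M$ is a $p$-adic analytic pro-$p$ group, then*
$$\operatorname{gen}M\le\dim M+\max\{\operatorname{gen}F:F\le M\text{ finite}\}.$$

For odd $p$, closely related results are due to Klopsch [Kl], following Thompson and Laffey. We also need $p=2$, which is left open there. For it we use Serre's idea of ideals closed under Steenrod operations, in the manner of Carlsson [Ca].

*Proof.* Put $\delta(X)=\operatorname{gen}X-\dim X$. Among the subgroups with $\delta(X)\ge\delta(M)$, choose $X$ of least dimension.

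**Reduction.** Suppose $X$ has an infinite descending chain of open subgroups $X_i$ with $\delta(X_i)\ge\delta(M)$. Then $Y=\bigcap X_i$ has smaller dimension.

Let $U$ be an open normal uniform subgroup of $X$, and put $U_j=U^{p^j}$. The power maps identify every $U_j/U_{j+1}$ with $\mathbb F_p^{\dim X}$. For any subgroup $Z$, the images $Z(j)$ of $Z\cap U_j$ increase to a subspace of dimension $\dim Z$. Choose $j_0$ with $\dim Y(j_0)=\dim Y$, and then $i$ with $X_i\le YU_{j_0}$.

Take a basis of $\mathbb F_p^{\dim X}/Y(j_0)$ adapted to the chain $(X_i(j))_{j\ge j_0}$. Lift each vector to $X_i\cap U_j$ with $j\ge j_0$ minimal. These lifts and $Y$ generate $X_i$. Thus $\delta(Y)\ge\delta(X_i)$, a contradiction.

We may therefore assume that $X$ is *critical*: every proper open subgroup needs fewer generators than $X$. It suffices to show that $X$ is finite. Write $\Phi=\Phi(X)$. Quotients of $X$ by normal subgroups contained in $\Phi$ are again critical.

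**Thompson's argument.** We claim that $[\Phi,X]=1$ for odd $p$, and that $[\Phi,X]\le\Phi^2$ for $p=2$. Otherwise, pass to a quotient in which $|[\Phi,X]|=p$, and in which $\Phi^2=1$ if $p=2$.

Put $C=C_X(\Phi)$ and $Z=\Phi\cap Z(X)$. The commutator pairing gives $[X:C]=[\Phi:Z]>1$. The three subgroups lemma gives $C'\le Z$.

For $c\in C$ and $g\in X$ we have $[c^p,g]=[c,g]^p$. This is trivial for $p=2$. For odd $p$ it is trivial because
$$1=[c,g^p]=[c,g]^p[c,g,g]^{\binom p2}=[c,g]^p.$$
Hence $\Phi(C)\le Z$. So $\operatorname{gen}C\ge\lg[C:Z]=\operatorname{gen}X$, a contradiction.

For odd $p$, the claim shows that $X'$ is central of exponent $p$, hence finite. The abelian critical group $X/X'$ is also finite, so we are done.

**The case $p=2$.** Put $\Phi_1=\Phi^2$ and $\Phi_2=\Phi_1^2$. We use the identities
$$[y,g^2]=[y,g]^2[y,g,g],\qquad[y^2,g]=[y,g]^y[y,g].$$
Modulo $\Phi_2[\Phi_1,X,X]$, the first shows that $\Phi_1$ commutes with $\Phi=X^2$. The second then shows that $\Phi_1$ is central. Hence $[\Phi_1,X]\le\Phi_2$, and the first identity gives $\Phi'\le\Phi_2$.

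Modulo $\Phi^4(\Phi')^2[\Phi',\Phi]$, the squares in $\Phi$ commute and have order at most 2, so $\Phi_2$ is trivial. It follows that $\Phi'\le\Phi^4$, that is, $\Phi$ is powerful. Its torsion elements form a finite characteristic subgroup with uniform quotient [DDMS, Thm 4.20]. So if $X$ is infinite, we may assume that $\Phi$ is uniform of dimension $m>0$.

The group $V=X/\Phi$ acts on $B=\Phi/\Phi^4\cong(\mathbb Z/4)^m$ by $v\mapsto1+2\eta(v)$, where $\eta:V\to M_m(\mathbb F_2)$ is linear. The extension $X/\Phi^2$ has a class $\mathbf q\in H^2(V,B/2B)$. This is the $m$-tuple of quadratic forms given by squaring. It lifts to $H^2(V,B)$, so it is killed by the connecting map, which is $\mathrm{Sq}^1+\eta\cup$. Therefore
$$\mathrm{Sq}^1\mathbf q=\eta\,\mathbf q$$
as tuples of polynomials.

Let $\mathbf b$ be the polarization of $\mathbf q$, and let $\sigma$ be the Frobenius of $V\otimes\overline{\mathbb F}_2$. Then $(\mathrm{Sq}^1\mathbf q)(v)=\mathbf b(v,\sigma v)$. So on the $\sigma$-stable zero set $\mathcal Z$ of $\mathbf q$ we have $\mathbf b(v,\sigma v)=0$.

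Suppose that $v\in\mathcal Z$ and $\mathbf b(v,\sigma^iv)=0$ for $0\le i\le j$. Then $u=v+\sigma^jv$ lies in $\mathcal Z$, and
$$0=\mathbf b(u,\sigma u)=\mathbf b(v,\sigma^{j+1}v).$$
By induction, the span of all $\sigma^jv$ lies in $\mathcal Z$. This span is defined over $\mathbb F_2$. So $\mathcal Z$ is a finite union of rational subspaces.

Since $\dim\mathcal Z\ge\dim V-m$, the map $\mathbf q$ vanishes on some $V_1\le V$ of codimension at most $m$. Its preimage $X_1$ has $X_1/\Phi^2$ of exponent 2. Hence $\operatorname{gen}X_1\ge\dim V_1+m\ge\operatorname{gen}X$. So $X_1=X$ and $\Phi=\Phi^2$, a contradiction. ∎

## 4. Abelianizations

Let $G$ be a simply connected, absolutely almost simple group of rank $r$ over a number field $k$ of degree $d$. Write $\mathbb F_v$ for the residue field at $v$, and $q_v$ for its order.

Fix $p$ and a set of places $v\mid p$. For each $v$, let $C_v\le G_{k_v}$ be a $k_v$-subgroup that becomes a Levi subgroup over the maximal unramified extension $k_v^{\rm ur}$. Let $I_v$ be the pro-$p$ radical of an Iwahori subgroup of $C_v(k_v)$.

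Let $\Sigma_v$ be the relative root system of $C_v$ over $k_v^{\rm ur}$. Define its set $\Sigma_v^*$ of *main roots* as follows. In each component of rank at least 4, take all roots in types A and D, and the roots $\pm e_i\pm e_j$ in types B, C and BC. Then $\Sigma_v^*$ is simply laced. The other weight spaces of $\operatorname{Lie}C_v$, including the zero weight space, have total dimension $O(r)$.

**Proposition 5.** *Put $I=\prod I_v$ and $w_0=\frac12\sum_v|\Sigma_v^*|\lg q_v$. There is $z_0=O(rd)$ such that every open $M\le I$ satisfies*
$$e_{z_0}(M/M')\le w_0+\lg[I:M].$$

Graded Lie algebras were used for bounds of this kind in [ANS, SG]. What we need is the coefficient 1 on the right.

*Proof.* Normalize valuations so that $p$ has valuation 1. Give $I_v$ the Moy–Prasad filtration at the barycentre of its alcove. We use the following standard facts; see [PRag, §2] and [KP, Ch. 13].

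1. $\operatorname{gr}I_v$ is a Lie algebra over $\mathbb F_v$. Over $\overline{\mathbb F}_p$ it is bigraded, with pieces $\mathfrak G_{a,s}$ indexed by weights $a\in\Sigma_v\cup\{0\}$ and levels $s>0$. For fixed $a$, the levels in a half-open unit interval contribute dimension $e(k_v/\mathbb Q_p)\dim(\operatorname{Lie}C_v)_a$.
2. For $s>1$, the $p$-th power map induces linear isomorphisms $\mathfrak G_{a,s}\to\mathfrak G_{a,s+1}$. This follows from the Moy–Prasad isomorphism between levels $s$ and $2s$. It applies because, over $k_v^{\rm ur}$, the centralizer of a maximal split torus of $G$ is an induced torus.
3. Let $\Psi$ be a component of $\Sigma_v^*$. There is $\epsilon>0$ such that the levels of $a\in\Psi$ are $\epsilon(\theta_a+i)$ for $i=0,1,\dots$, where $0<\theta_a<1$ and $\theta_a+\theta_{-a}=1$. These pieces are lines. If $a,b,a+b\in\Psi$, the bracket of a line of weight $a$ with a line of weight $b$ is nonzero. This is the commutator relation in $\mathrm{SL}_3$ over an extension of $k_v^{\rm ur}$.

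The algebra $\mathfrak G=\operatorname{gr}I\otimes_{\mathbb F_p}\overline{\mathbb F}_p$ is a direct sum of such algebras, one for each $v$ and each embedding $\mathbb F_v\to\overline{\mathbb F}_p$. Grade it by the direct sum of their root lattices, and choose a translation-invariant total order on this lattice.

Fix $j\ge1$ and put $A=M'M^{p^j}$. At each level, replace $\operatorname{gr}M\otimes\overline{\mathbb F}_p$ and $\operatorname{gr}A\otimes\overline{\mathbb F}_p$ by the spans of their leading terms. This preserves dimensions. It gives bigraded subspaces $\mathfrak a\subset\mathfrak m$ with $[\mathfrak m,\mathfrak m]\subset\mathfrak a$. By fact 2, $\mathfrak a$ also contains the shift by $j$ of the part of $\mathfrak m$ above level 1.

By this last property, the non-main weights contribute to $\dim\mathfrak m/\mathfrak a$ at most their total dimension in levels up to $j+1$. That is at most $jz_0$, for a suitable $z_0=O(rd)$.

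Now fix a component $\Psi$ in one summand. Let $g_a$ and $g_a'$ be the numbers of lines of weight $a$ missing from $\mathfrak m$ and from $\mathfrak a$. The space $\mathfrak m$ contains a line of weight $b$ and level at most $\epsilon(\theta_b+g_b)$. Bracketing with it gives
$$g'_{a+b}\le g_a+g_b+\theta_a+\theta_b-\theta_{a+b}.$$
Average over the pairs with $a,b,a+b\in\Psi$. The Weyl group is transitive on $\Psi$, so each of $a$, $b$ and $a+b$ is uniformly distributed. Hence
$$\sum_{a\in\Psi}(g_a'-g_a)\le\sum_{a\in\Psi}g_a+\frac{|\Psi|}2.$$
Summing over components and summands gives $\lg[M:A]\le\lg[I:M]+w_0+jz_0$ for every $j$. ∎

## 5. Arithmetic and finite group preliminaries

Every lattice in $H$ lies in a maximal lattice $\Gamma^*=N_H(\phi\Lambda)$; see [BL, §4]. Here
$$\Lambda=G(k)\cap\mathcal P,\qquad\mathcal P=\prod_{v\nmid\infty}P_v,$$
the $P_v$ are parahoric, and $\phi$ is the projection to $H$. The field $k$ is totally real if $H$ is absolutely simple, and has one complex place otherwise. The number of conjugacy classes of maximal lattices of covolume at most $x$ is $\exp(o((\log x)^2))$ [B, Thm 1].

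Put $N=\dim G$ and $D=Nd$. By Prasad's formula [P], the covolume of $\phi\Lambda$ is, up to a factor bounded in terms of $H$,
$$\mu(\Lambda)=\mathcal D_k^{N/2}\gamma^d\prod_v\varepsilon_v,\qquad\gamma=\prod_{i=1}^r\frac{m_i!}{(2\pi)^{m_i+1}},\qquad\varepsilon_v=\mathcal D_{l/k,v}^{s/2}\,\frac{q_v^{(N_v+\dim\bar M_v)/2}}{|\bar M_v(\mathbb F_v)|}.$$
The $m_i$ are the exponents, $\mathcal D$ denotes discriminant norms, and $\bar M_v$ is the reductive quotient of $P_v$. The extension $l/k$ has degree at most 2 and splits the quasi-split inner form. If $l\ne k$, then $s=2r-1$ in type D and $s\ge r^2/2$ in type A. Finally, $N_v=N-s$ if $v$ ramifies in $l$, and $N_v=N$ otherwise.

Let $S_0$ be the set of places where $P_v$ is not hyperspecial. By [P, Prop. 2.10], the fraction in $\varepsilon_v$ exceeds 1. It is at least $q_v^{r+1}/(q_v+1)$ if $v\in S_0$ is unramified in $l$. Also $|\bar M_v(\mathbb F_v)|\le q_v^{\dim\bar M_v}(1+1/q_v)^r$. Therefore
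$$\varepsilon_v\ge\max\bigl(1,\,q_v^{(N-\dim\bar M_v)/2-r}\bigr),\qquad\varepsilon_v\ge q_v^{r-1}\quad(v\in S_0).\tag{2}$$

Let $h$ be the Coxeter number, so $r\le h\le2r$. With at most one exception, the exponents form an arithmetic progression from $1$ to $h-1$. Stirling's formula gives
$$\omega_0:=\frac2N\log\gamma=\log\frac h{c_0}+O\Bigl(\frac{\log r}r\Bigr).\tag{3}$$
Put $\omega_k=\omega_0+\log\operatorname{rd}k$. Then
$$\log\mu(\Lambda)=\tfrac12D\omega_k+\sum_v\log\varepsilon_v.\tag{4}$$

For $v\notin S_0$, the group $P_v$ is perfect and has one nonabelian composition factor. That factor occurs in every nontrivial finite quotient, and its minimal permutation degree is at least $q_v^r$ [KL, §5.2]. Hence
$$[P_v:X]\ge q_v^r\quad\text{for every proper open }X<P_v,\ v\notin S_0.\tag{5}$$

Say that a finite simple group *has characteristic $p$* if it has order $p$, or if it is of Lie type in characteristic $p$ and in no other. With $p$ understood, let $\beta(X)$ be the product of the orders of the composition factors of $X$ that do not have characteristic $p$.

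**Lemma 6.** *Let $X\le\mathrm{GL}_m(q)$ be completely reducible, with $q$ a power of $p$.*

*(a) $\operatorname{gen}X\le3m/2$.*

*(b) $\log\beta(X)=O(m\log(2m)\log q)$.*

*(c) If every composition factor of Lie type in characteristic $p$ has untwisted rank at most $j$, then $\log|X|=O((j+\log2m)\,m\log q)$.*

*Proof.* Part (a) is [KR], and holds for finite completely reducible groups over any field.

By the Weisfeiler–Collins theorem [Co], $X$ has a normal subgroup $Y$ of index $\exp(O(m\log2m))$ that is a central product of an abelian $p'$-group and quasisimple groups of Lie type in characteristic $p$. Write $Y/Z(Y)=\prod\Omega_i$.

A largest maximal torus $A_i$ of $\Omega_i$ satisfies $|\Omega_i|\le|A_i|^{O(\operatorname{rank}\Omega_i)}$. The preimage of $\prod A_i$ is a solvable $p'$-group. By the Pálfy–Wolf theorem [W], it has order at most $q^{9m/4}$. This proves (c). It also proves (b), since only finitely many simple groups are of Lie type in two characteristics. ∎

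Let $n\le2r+1$ be the dimension of the natural representation of $G$ over $\bar k$. For $X\le P_v$, reduce an invariant lattice modulo the maximal ideal and semisimplify. The resulting characteristic polynomials lie in $\mathbb F_{q_v^2}[t]$. So $X/O_p(X)$ is a central extension, with kernel of order at most 2, of a completely reducible group $\bar X\le\mathrm{GL}_n(q_v^2)$.

**Lemma 7.** *Let $X\le P_v$ be open, and put $c(X)=\log(\varepsilon_vq_v^r[P_v:X])$. Every normal subgroup of $X/O_p(X)$ has $O(r^{-1/2}c(X))$ generators, and*
$$\log\beta(X)=O(r^{-1/2}c(X)\log r).$$

*Proof.* Write $q=q_v$. If $c(X)\ge r^{3/2}\log q$, apply Lemma 6 and Clifford's theorem. So assume that $c(X)<r^{3/2}\log q$.

By (2), $\dim\bar M_v\ge N-2r^{3/2}$. In type A the place $v$ must be unramified in $l$, so all simple factors of $\bar M_v$ have type A. In general the factors are classical, and their ranks sum to at most $r$. A factor of rank $t$ has dimension $t^2+O(t)$ in type A, and $2t^2+O(t)$ otherwise. Hence $P_v$ has a classical composition factor $\Omega$ over $\mathbb F_q$ of natural dimension $n-O(\sqrt r)$. The subgroup that $X$ induces in $\Omega$ has index at most $q^{r^{3/2}}$.

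If this subgroup is proper, put it in a maximal subgroup $B<\Omega$. A primitive non-subspace action of a large classical group has a base of size at most 5 [Bu], so its degree is at least $|\Omega|^{1/5}$. Thus $B$ is a subspace stabilizer, or an orthogonal subgroup of a symplectic group in characteristic 2.

Let $m$ be the natural dimension of $\Omega$. By the order formulas [KL, §§4.1, 4.8], $B$ has a classical composition factor over $\mathbb F_q$ of natural dimension $m-j$, where $j\ge0$ and $\log_q[\Omega:B]\gg(j+1)m$. Pass to that factor and repeat. The product of the indices is at most $q^{r^{3/2}}$, so the sum of the numbers $j+1$ is $O(\sqrt r)$. It follows that $X$ itself has a classical composition factor over $\mathbb F_q$ of natural dimension $n-O(\sqrt r)$. Call it $\Omega$.

Let $Y\le\bar X$ be as in Lemma 6. Since $|\Omega|>[\bar X:Y]$, the factor $\Omega$ comes from a quasisimple component $E$ of $\bar X$. Every nontrivial irreducible $E$-module in characteristic $p$ has dimension at least $n-O(\sqrt r)$ [KL, Prop. 5.4.13]. So the natural module is $V_1\oplus V_2$, where $E$ is absolutely irreducible on $V_1$, trivial on $V_2$, and $\dim V_2=O(\sqrt r)$.

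A different conjugate of $E$ would commute with $E$, and so would act faithfully on $V_2$. This is impossible. Hence $E$ is normal, and $\bar X$ preserves both summands.

Modulo scalars, the image of $\bar X$ on $V_1$ lies between $\Omega$ and $\operatorname{Aut}\Omega$. Its normal subgroups have $O(1)$ generators, and its value of $\log\beta$ is $O(\log rq)$. The kernel acts faithfully and completely reducibly on $V_2$. Apply Lemma 6 to the kernel, and use $c(X)\ge r\log q$. ∎

## 6. The upper bound

**Proposition 8.** *Let $y$ be large in terms of $r$, and put $\lambda=\log y$. The number of open $U\le\mathcal P$ with $\mu(\Lambda)[\mathcal P:U]\le y$ is at most*
$$\exp\Bigl(\kappa D\bigl(\lambda-\tfrac12D\omega_k\bigr)+O(r^{-1/2}\lambda^2)\Bigr).$$
*For each such $U$, $\operatorname{gen}(U/U')=O(\lambda)$.*

*Proof.* We may assume $\mu(\Lambda)\le y$. Then $D=O(\lambda/\log r)$ by (3) and (4). Factors $\exp(O_r(\lambda))$ in the count can be ignored.

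**Step 1: the support.** Let $S=S_0\cup\{v:P_v\not\le U\}$. We claim that
$$\sum_{v\in S}\log q_v=O(\lambda/r).\tag{6}$$
Enumerate the places. Let $B_v$ be the projection to $P_v$ of the elements of $U$ that are trivial at all earlier places. Then $[\mathcal P:U]=\prod[P_v:B_v]$. By (2) and (5), the bound (6) holds for $S_1=S_0\cup\{v:B_v\ne P_v\}$.

The group $U$ projects onto $\mathcal P^1=\prod_{v\notin S_1}P_v$, so $U\cap\mathcal P^1$ is normal in $\mathcal P^1$. For $v\in S\setminus S_1$, its projection to $P_v$ is proper, because otherwise it would contain $[P_v,P_v]=P_v$. So by (5),
$$y\ge[\mathcal P^1:U\cap\mathcal P^1]\ge\prod_{v\in S\setminus S_1}q_v^r.$$
This proves (6).

There are at most $\zeta(2)^dt^2$ ideals of norm at most $t$, so we may fix $S$. Discard the perfect direct factor $\prod_{v\notin S}P_v$ from both $U$ and $\mathcal P$.

**Step 2: separating the primes.** Let $U_v$ be the projection of $U$ to $P_v$. By (6), $\sum_{v\in S}c(U_v)=O(\lambda)$. Let $p_v$ be the residue characteristic at $v$, and put
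$$\mathcal P_p=\prod_{v\in S,\ v\mid p}P_v,\qquad U^{(p)}=U\cap\mathcal P_p,\qquad R=U\cap\prod_{v\in S}O_{p_v}(U_v).$$
Then $R=\prod_pR_p$ is pronilpotent, with $R_p\le U^{(p)}$. The group $U/R$ has a series whose factors are normal subgroups of the groups $U_v/O_{p_v}(U_v)$. So Lemma 7 and (6) give
$$\operatorname{gen}(U/R)=O(r^{-1/2}\lambda),\qquad\log|U/R|=O(r\lambda).\tag{7}$$

For every prime $p$, the group $U/\prod_{p'}U^{(p')}$ is a quotient of a subdirect product of the $U_v$ with $v\nmid p$. Its composition factors of characteristic $p$ therefore occur, with multiplicity, among those of these $U_v$. Factors with no characteristic occur among those of all the $U_v$. Hence $[U:\prod_pU^{(p)}]\le\prod_v\beta(U_v)$.

Define
$$\lambda_p=\log[\mathcal P_p:U^{(p)}]+\sum_{v\in S,\ v\mid p}\log\varepsilon_v.$$
By (4) and Lemma 7,
$$\sum_p\lambda_p\le\lambda-\tfrac12D\omega_k+O(r^{-1/2}\lambda\log r).\tag{8}$$
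There are at most $\zeta(2)^mt^2$ sequences of $m$ positive integers with product at most $t$. So we may fix all the $\lambda_p$.

**Step 3: passing to pro-$p$ groups.** A Sylow subgroup of $U^{(p)}$ can have much larger index than $U^{(p)}$ itself. To avoid this loss, we first pass to a centralizer.

Fix $p$ and put $j=\lceil\sqrt r\rceil$. By Zsigmondy's theorem, there is an odd prime $\ell$ modulo which $p$ has order $j$. Let $T=T^{(p)}$ be a maximal abelian $\ell$-subgroup of $U^{(p)}$. It is finite; let $T_v$ be its projections. Put
$$\mathcal Q=C_{\mathcal P_p}(T)=\prod_vQ_v,\qquad W=U^{(p)}\cap\mathcal Q.$$
Let $L_p$ be a Sylow pro-$p$ subgroup of $W$. Let $I=\prod I_v$ be a Sylow pro-$p$ subgroup of $\mathcal Q$ containing it.

By Schur–Zassenhaus, $T_v$ is determined up to conjugacy by its image in $\bar M_v(\mathbb F_v)$. It has $O(r)$ generators. So there are $q_v^{O(r^3)}$ conjugacy classes of pairs $(T_v,I_v)$. Since $U$ has at most $y$ conjugates in $\mathcal P$, we may fix all these pairs.

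Over $k_v^{\rm ur}$ the group $G$ is quasi-split, and its natural module is a sum of character spaces for $T_v$. Any invariant form pairs the space of $\chi$ with that of $\chi^{-1}$. As $\ell$ is odd, $C_v=Z_G(T_v)$ is a Levi subgroup over $k_v^{\rm ur}$.

The fixed set of $T_v$ in the building is the extended building of $C_v$ [PY]. Thus $Q_v=P_v\cap C_v(k_v)$ is a parahoric subgroup of $C_v(k_v)$, and $I_v$ is as in §4. The roots of the reductive quotient of $Q_v$ are the roots of $\bar M_v$ lying in $\Sigma_v$. If there are $2t$ of them, then $[Q_v:I_v]\ge q_v^t$. At most $N-\dim\bar M_v$ roots of $\Sigma_v$ remain. By (2), the constant in Proposition 5 therefore satisfies
$$w_0\le\lg[\mathcal Q:I]+\sum_v\lg\varepsilon_v+rd.\tag{9}$$

By maximality, $T$ is a central Sylow $\ell$-subgroup of $W$. So no nonabelian composition factor of $W$ has order divisible by $\ell$. A classical group in characteristic $p$ of rank at least $2j+2$ has a section $\mathrm{PSL}_{j+1}(p)$, whose order is divisible by $\ell$. Lemma 6(c), applied to the projections of $W$, now gives
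$$\lg[W:L_p]=O(r^{3/2}d).$$

Put $\nu=\lambda_p/\log p$. We have $[\mathcal Q:W]\le[\mathcal P_p:U^{(p)}]$, and $[I:L_p]$ is the $p$-part of $[\mathcal Q:W]$. With (9), this gives
$$\lg[I:L_p]\le\nu,\qquad w_0+\lg[I:L_p]\le\nu+z_1,$$
for a fixed integer $z_1=O(r^{3/2}d)$.

Set $w=(w_0-z_1)_+$ and $z=z_0+z_1$. Then $\iota(L_p)\le\nu$. By Proposition 5 and (1), every open $M\le I$ has $e_z(M/M')\le\iota(M)$.

By [KR], finite subgroups of $\mathcal P_p$ have $O(rd)$ generators. So Proposition 4 gives
$$\operatorname{gen}M\le D+O(rd)\quad\text{for every pro-}p\text{ subgroup }M\le\mathcal P_p.\tag{10}$$
Theorem 3 now applies. The logarithm of the number of choices for $L_p$ is at most
$$\bigl(\kappa D+O(r^{3/2}d)\bigr)\lambda_p+O(\lambda_p^{9/5}).$$
Sum over $p$, using (8) and $\sum\lambda_p^{9/5}\le(\sum\lambda_p)^{9/5}$. The number of families $(L_p)_p$ then satisfies the bound in the proposition.

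**Step 4: recovering $U$.** We show that $U$ is generated by the $L_p$ and $t=O(r^{-1/2}\lambda)$ random elements, with probability at least $1/(2e)$.

A finite group $X$ is generated by $\operatorname{gen}X+O(\log\log(3|X|))$ random elements with probability at least $1/e$ [Lu]. By (7), a first batch of $O(r^{-1/2}\lambda)$ elements therefore generates a subgroup $Y$ with $YR=U$, with probability at least $1/e$.

Given $Y$, each further random element of $U$ can be multiplied by an element of $Y$, depending only on its coset modulo $R$, to give a uniform element of $R$. The closed group generated by that element contains its component in each $R_p$.

Let $Y_1$ be the group generated by all the chosen elements and the $L_p$. The image of $Y_1\cap R_p$ in $R_p/\Phi(R_p)$ is a $U$-submodule, since $R$ acts trivially. It contains the $T^{(p)}$-fixed part. Indeed, by coprime action that part is covered by $C_{R_p}(T^{(p)})$, which is a normal pro-$p$ subgroup of $W$ and so lies in $L_p$.

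Every nontrivial irreducible $\mathbb F_pT^{(p)}$-module has dimension at least $j$. By (10), the complementary submodule has length at most some integer $t_0=O(D/j)$, with $t_0\ge1$.

An irreducible of dimension $f$ is the quotient by at most $p^{ft_0}$ maximal submodules. Hence $2t_0$ uniform elements fail to generate the complement with probability at most $t_0p^{-jt_0}\le p^{-j}$. Since $\sum_pp^{-j}<1/2$, the claim follows.

So $t$ random elements of $\mathcal P$, together with the $L_p$, generate $U$ with probability at least $y^{-t}/(2e)$. For a fixed family $(L_p)$ these events are disjoint. Hence at most $2ey^t$ groups $U$ give that family.

This proves the count. The bound on generators follows from (7) and (10). ∎

Define
$$F_x(D,\omega)=\kappa D\bigl(\log x-\tfrac12D\omega\bigr)=\frac{\kappa(\log x)^2}{2\omega}\Bigl(1-\Bigl(1-\frac{D\omega}{\log x}\Bigr)^2\Bigr).\tag{11}$$

**Proposition 9.** *Assume CSP and MP if $H$ has type A. For $x$ large in terms of $H$,*
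$$\log L_H(x)\le\sup_kF_x(N[k:\mathbb Q],\omega_k)+O(r^{-1/2})(\log x)^2,$$
*where $k$ runs over the fields of definition of lattices in $H$.*

*Proof.* By [B, Thm 1], it suffices to count the lattices $\Gamma$ of covolume at most $x$ in one maximal lattice $\Gamma^*$.

Put $J=[\Gamma^*:\phi\Lambda]$. The index and class number bounds of Borel and Prasad [BP], collected in [B, §§2–3], give
$$\log J=O\bigl(\log\mathcal D_k+\log\mathcal D_{l/k}+(d+\#S_0)\log r\bigr).$$
By the volume formula and (2), this is $O(r^{-1}\log r)\log\mu(\Lambda)$. Since $\mu(\Lambda)=O_H(Jx)$, we get $\log J=O(r^{-1}\log r)\log x$.

Let $\Delta=\Lambda\cap\phi^{-1}\Gamma$. Then $\mu(\Lambda)[\Lambda:\Delta]\le y$, where $y=x^{1+O(r^{-1}\log r)}$. The group $\Gamma$ is generated by $\phi\Delta$ and at most $\log_2J$ of its cosets. So at most $(Jy)^{\log_2J}$ lattices give the same $\Delta$.

By strong approximation, $\widehat\Lambda\to\mathcal P$ is onto. Its kernel $\mathcal C$ is central, by [PlR, Ch. 9] in types B, C, D and by assumption in type A. Its order is at most the number of roots of unity in $k$ [PR, Thms 2, 3]. This is at most 6, since $k$ has at most one complex place.

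Let $U$ be the closure of $\Delta$ in $\mathcal P$. Given $U$ and $\mathcal C_0=\widehat\Delta\cap\mathcal C$, the number of possible $\Delta$ is at most $|\operatorname{Hom}(U,\mathcal C/\mathcal C_0)|$. By Proposition 8 this is $y^{O(1)}$. The same proposition counts the groups $U$. ∎

## 7. The lower bound

We use the construction by which Goldfeld, Lubotzky and Pyber bounded the subgroup growth of uniform pro-$p$ groups from below [GLP, §6].

**Proposition 10.** *Let $\Lambda$ be a principal arithmetic subgroup with $\log\mu(\Lambda)\le D\omega/2$, where $\omega=\log r+O(1)$. Suppose that $|D\omega/\log x-1|\le1/100$, and that $x$ is large in terms of $H$. Then $H$ has at least*
$$\exp\bigl(F_x(D,\omega)-O(r^{-1/3})(\log x)^2\bigr)$$
*conjugacy classes of torsion-free cocompact lattices of covolume at most $x$.*

*Proof.* Put $B=D^{-1}\log x-\omega/2$, so that $0.48\log r\le B\le\log r$. Let $m$ be the largest odd integer with $\sqrt2\log m\le B-r^{-1/3}$. Then $m\gg r^{1/3}$, so $\sqrt2\log m=B-O(r^{-1/3})$.

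Let $P=\prod_{v\mid m}P_v$. Let $\mathfrak p$ be the product of the Lie algebras of the corresponding smooth parahoric models. It is free of rank $N$ over $\prod_{v\mid m}\mathcal O_v$.

Since $m$ is odd, the logarithm maps the congruence subgroup $P(m)$ bijectively onto $m\mathfrak p$. So $\Lambda(m)$ is torsion-free and embeds in $H$. It is cocompact, because $d$ is large and so $G$ is compact at some real place. By strong approximation,
$$\Lambda(m)/\Lambda(m^2)\cong m\mathfrak p/m^2\mathfrak p\cong(\mathbb Z/m)^D.$$
Also $\log[\Lambda:\Lambda(m)]\le D\log m+O(rd\log m)$.

Put $t=\lfloor(\sqrt2-1)D\rfloor$. The graphs of homomorphisms $(\mathbb Z/m)^{D-t}\to(\mathbb Z/m)^t$ give $m^{t(D-t)}$ subgroups of index $m^t$ in $\Lambda(m)$. The logarithm of their covolume is at most
$$\tfrac12D\omega+\sqrt2D\log m+O(Dr^{-1}\log r)+O_H(1)\le\log x.$$
Since $(\sqrt2-1)(2-\sqrt2)=\sqrt2\kappa$, the logarithm of their number is
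$$\kappa D^2\bigl(B-O(r^{-1/3})\bigr)-O_H(D),$$
and $\kappa D^2B=F_x(D,\omega)$.

It remains to bound conjugacy. Suppose $g\in H$ conjugates one of these lattices to another, and let $U_1,U_2$ be the corresponding closures in $P$. By Zariski density, $g$ is a $k$-point of the adjoint group. The logarithm is unaffected by the finite centre, so $\operatorname{Ad}(g)\log U_1=\log U_2$.

Each $\log U_i$ is an additive group between $m^2\mathfrak p$ and $m\mathfrak p$. Hence $\operatorname{Ad}g\in m^{-1}\operatorname{End}\mathfrak p$. Moreover, $U_2$ is determined by $U_1$ and the class of $\operatorname{Ad}g$ modulo $m\operatorname{End}\mathfrak p$. So each conjugacy class contains at most $m^{2N^2d}=\exp(O_H(D))$ of our lattices. ∎

## 8. Proofs of the main theorems

**Fields of dense degrees.** By Golod–Shafarevich, some real quadratic field has an infinite totally real 2-class field tower. Likewise, some cyclic cubic field has an infinite 3-class field tower. Composita of subfields of the two towers give totally real fields of every degree $2^i3^j$ with $i,j\ge1$. Their root discriminants are bounded, since $\operatorname{rd}(kk')\le\operatorname{rd}k\cdot\operatorname{rd}k'$. As $\log2/\log3$ is irrational, the ratios of consecutive such degrees tend to 1. In particular $\alpha^*<\infty$.

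**Proof of Theorem 1.** Proposition 9, (11) and $\omega_k\ge\omega_0$ give
$$b(H)\le\frac{\kappa}{2\omega_0}+O(r^{-1/2}).$$
By (3), $\omega_0=\log r+O(1)$. This proves the upper bound.

For the lower bound, apply the construction of [BL, Cor. 3.5 and §6] to the fields above. It starts from a totally real field of bounded root discriminant. It produces a principal arithmetic subgroup over that field, or over a quadratic extension if $H$ is complex. The covolume estimate there reads
$$\log\mu(\Lambda)\le d\log\gamma+O(D).$$
So we may take one value $\omega=\log r+O(1)$ for all these groups.

As $x\to\infty$, we can choose the degree so that $D\omega/\log x\to1$. Proposition 10 then gives $a(H)\ge\kappa/(2\omega)-O(r^{-1/3})$. ∎

**Proof of Theorem 2.** Here $h=n-O(1)$, so $\omega_0=\log(n/c_0)+O(n^{-1}\log n)$.

*Lower bounds.* Let $k$ be totally real with $\operatorname{rd}k\le\alpha^*+1$. By [BL, Lemma 3.4], there is $\delta\in\mathcal O_k$, negative at exactly one real place, with $\log|N_{k/\mathbb Q}\delta|=O(d)$. Let $G$ be the spin group of the diagonal form with $n_1$ entries $1$ and $n_2$ entries $\delta$.

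For $v\nmid2\delta$, take $P_v$ hyperspecial. These places contribute at most $\zeta(2)^{rd}$ to $\prod\varepsilon_v$.

For $v\mid2\delta$, the form has Witt index $t\ge(n-4)/2$ over $k_v$. Choose $P_v$ containing the split group $\mathrm{Spin}_{2t}(\mathcal O_v)$. Then $\mathrm P\Omega_{2t}^+(q_v)$ is a section of $\bar M_v(\mathbb F_v)$, so $|\bar M_v(\mathbb F_v)|\ge q_v^{N-O(r)}$.

Also $s=O(r)$ and $\mathcal D_{l/k}\le|N_{k/\mathbb Q}(4\delta)|$. Altogether $\sum\log\varepsilon_v=O(rd)$. So Proposition 10 applies with $\omega=\omega_k+O(1/r)$.

Take fields with root discriminant tending to $\alpha$, and put $\log x=D\omega$. This gives
$$b(H)\ge\frac{\kappa}{2(\omega_0+\log\alpha)}-O(r^{-1/3}).$$
Using instead the sequences in the definition of $\alpha^*$, we can arrange $D\omega/\log x\to1$ as $x\to\infty$. This gives the same lower bound for $a(H)$, with $\alpha^*$ in place of $\alpha$.

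*Upper bound for $b(H)$.* If $1<\rho<\alpha$, only finitely many totally real fields have $\operatorname{rd}k\le\rho$. For them $F_x=O_{H,\rho}(\log x)$. Apply Proposition 9 and (11), and let $\rho\to\alpha$. We obtain
$$b(H)\le\frac{\kappa}{2(\omega_0+\log\alpha)}+O(r^{-1/2}).$$

*Upper bound for $a(H)$.* Fix $1<\rho<\alpha^*$. There are $\epsilon>0$ and $t_i\to\infty$, independent of $H$, such that no totally real field with $\operatorname{rd}k\le\rho$ has $|d/t_i-1|\le\epsilon$. Put $\log x_i=Nt_i\omega_0$. By (11), every totally real $k$ satisfies
$$\frac{F_{x_i}(Nd,\omega_k)}{(\log x_i)^2}\le\max\Bigl(\frac{\kappa}{2(\omega_0+\log\rho)},\ \frac{(1-\epsilon^2)\kappa}{2\omega_0}\Bigr).$$
For large $n$ the first term is the larger. So Proposition 9 gives
$$a(H)\le\frac{\kappa}{2(\omega_0+\log\rho)}+O(r^{-1/2}).$$

An error $O(r^{-1/3})$ in $a(H)$ changes $\kappa/a(H)$ by $o(1)$. Letting $n\to\infty$ and then $\rho\to\alpha^*$ completes the proof. ∎

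## References

- [ANS] M. Abért, N. Nikolov, B. Szegedy, *Congruence subgroup growth of arithmetic groups in positive characteristic*, Duke Math. J. 117 (2003).
- [B] M. Belolipetsky, *Counting maximal arithmetic subgroups* (appendix by J. Ellenberg and A. Venkatesh), Duke Math. J. 140 (2007).
- [BL] M. Belolipetsky, A. Lubotzky, *Manifolds counting and class field towers*, Adv. Math. 229 (2012); arXiv:0905.1841.
- [BL2] M. Belolipetsky, A. Lubotzky, *Counting non-uniform lattices*, Israel J. Math. 232 (2019).
- [BP] A. Borel, G. Prasad, *Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups*, Publ. Math. IHÉS 69 (1989).
- [Bu] T. Burness, *On base sizes for actions of finite classical groups*, J. London Math. Soc. 75 (2007).
- [Ca] G. Carlsson, *On the non-existence of free actions of elementary abelian groups on products of spheres*, Amer. J. Math. 102 (1980).
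- [Co] M. Collins, *Modular analogues of Jordan's theorem for finite linear groups*, J. reine angew. Math. 624 (2008).
- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge, 1999.
- [GLP] D. Goldfeld, A. Lubotzky, L. Pyber, *Counting congruence subgroups*, Acta Math. 193 (2004).
- [KL] P. Kleidman, M. Liebeck, *The subgroup structure of the finite classical groups*, Cambridge, 1990.
- [Kl] B. Klopsch, *On the rank of compact p-adic Lie groups*, arXiv:1001.0859.
- [KP] T. Kaletha, G. Prasad, *Bruhat–Tits theory: a new approach*, Cambridge, 2023.
- [KR] L. Kovács, G. Robinson, *Generating finite completely reducible linear groups*, Proc. Amer. Math. Soc. 112 (1991).
- [LN] A. Lubotzky, N. Nikolov, *Subgroup growth of lattices in semisimple Lie groups*, Acta Math. 193 (2004).
- [Lu] A. Lubotzky, *The expected number of random elements to generate a finite group*, J. Algebra 257 (2002).
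- [O] OpenAI, *The Margulis–Platonov conjecture over number fields*, preprint, September 2026, github.com/openai/math.
- [P] G. Prasad, *Volumes of S-arithmetic quotients of semi-simple groups*, Publ. Math. IHÉS 69 (1989).
- [PlR] V. Platonov, A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.
- [PR] G. Prasad, A. Rapinchuk, *Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre*, arXiv:0809.1622.
- [PRag] G. Prasad, M. S. Raghunathan, *Topological central extensions of semi-simple groups over local fields*, Ann. of Math. 119 (1984).
- [PY] G. Prasad, J.-K. Yu, *On finite group actions on reductive groups and buildings*, Invent. Math. 147 (2002).
- [SG] A. Salehi Golsefidy, *Counting lattices in simple Lie groups: the positive characteristic case*, Duke Math. J. 161 (2012).
- [VL] M. Vaughan-Lee, *Breadth and commutator subgroups of p-groups*, J. Algebra 32 (1974).
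- [W] T. Wolf, *Solvable and nilpotent subgroups of* $\mathrm{GL}(n,q^m)$, Canad. J. Math. 34 (1982).
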